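\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theo]{Assumption}
\numberwithin{equation}{section}

\newcommand{\PR}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Cr}{\mathcal{C}^{\rho}}

\title{A Short Proof of Multiscale Change Point\\ Localization for Functional Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Kutta, Dette and Wang proved that their MultiScan algorithm encloses each mean change of a Banach space-valued time series in its own short interval, at a prescribed global error level. We give a short, self-contained proof of this strong localization theorem, with the same assumptions and rates. A covering argument handles the algorithm, and the portmanteau inequality handles the noise. The remaining ingredient, that the limit law has no atom at the threshold, follows by rotating two independent copies of the Gaussian limit. The proof also yields an explicit constant in the bound on the interval lengths. Finally, we prove a side statement of the original paper on the exact level of the full scan, and show that it fails for geometrically thinned scans.
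\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_N$ be observations in a separable real Banach space $(\B,\|\cdot\|)$, generated as
\begin{equation}\label{e:model}
X_n=\mu^{(k)}+\varepsilon_n,\qquad c_{k-1}<n\le c_k,\quad k=1,\dots,K+1.
\end{equation}
Here $0=c_0<c_1<\dots<c_{K+1}=N$, consecutive means differ, and the errors are centered but possibly dependent and non-stationary. Everything in \eqref{e:model} may vary with $N$. For $k=1,\dots,K$, the spacing and the size of the change at $c_k$ are
\[
\delta_k:=\min(c_k-c_{k-1},\,c_{k+1}-c_k),\qquad
\Delta_k:=\|\mu^{(k+1)}-\mu^{(k)}\|.
\]
The MultiScan algorithm of \citet{KDW}, henceforth KDW, returns a family of disjoint intervals. Their main result (Theorem 2.5 there) makes two asymptotic guarantees:
\begin{itemize}
\item[1)] With probability at least $1-\alpha$, no reported interval is free of changes.
\item[2)] With probability tending to one, each $c_k$ lies in exactly one reported interval, whose length is bounded in terms of $\Delta_k$.
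\end{itemize}
The purpose of this note is to give a simpler proof of both.

\medskip
\noindent\textbf{Key contributions}
\begin{itemize}
\item[(i)] We control the noise by the portmanteau inequality for one family of seminorms. Applied to all scales it gives 1), and applied to small scales it gives 2). This removes the Skorokhod coupling, the Gaussian version of the scan statistic and the auxiliary null sequence of the original proof. Convergence of the maximal scan statistic is not needed either.
\item[(ii)] We replace the induction over successive detections by a covering property of the output. Each change is then treated on its own, and one calculation serves both classes of weights and both index sets.
\item[(iii)] KDW exclude an atom at the threshold by invoking an anti-concentration theorem for Gaussian suprema. We do so in a few lines, from rotation invariance, separability and the triangle inequality.
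\end{itemize}

\noindent\textbf{Paper structure} After a review of earlier work, Section \ref{sec:2} describes the procedure and states the results. The proofs are in the Appendix, where Sections \ref{sec:weak} and \ref{sec:strong} contain the whole proof of the main theorem.

\subsection{Related literature}

\textbf{H\"older-type scans} The statistic, the algorithm and the theorem studied here are due to KDW. We keep two ideas of their proof: a change is revealed by a window centered on it, and false alarms are asymptotically confined to scales of order $N$. Related statistics are analyzed by \citet{KM} for scalar data and by \citet{BTDK} in high dimensions. We know of no earlier proof of the theorem other than the original one. KDW also verify their noise assumption in examples and study a critical weight for Gaussian errors. These are separate results, which we do not revisit.

\medskip
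\noindent\textbf{Selecting narrow intervals} Giving priority to the narrowest significant interval is the principle behind \citet{BCF}, \citet{Fry} and \citet{GF}. The closest precedent for our treatment of the algorithm is \citet{PCV}. For a related bottom-up scheme, they deduce detection guarantees deterministically from the outcomes of local tests, provided that no test rejects falsely. Guarantee 2) must survive false rejections, so we exclude them on small scales only. The covering argument itself is that of Vitali's lemma, with short intervals chosen first.

\medskip
\noindent\textbf{Gaussian seminorms} Continuity properties of the law of a Gaussian seminorm are classical. They follow, for instance, from the log-concavity theorem of \citet{Bor}; see \citet{HSD}. KDW use a theorem of \citet{Gie}. Thus the statement of Lemma \ref{lem:atom} is known, and the device of rotating two independent copies is borrowed from \citet{Fer}. We have not seen the particular proof given here, although it may be folklore.

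\section{Localization by the multiscale method}\label{sec:2}

\subsection{Notation and preliminaries}

\textbf{Weights} There are two classes of weight functions $\rho$ on $(0,1/2]$. To each we attach an exponent $p$ and a sequence $a_N\to\infty$:
\[
\begin{array}{lllll}
\text{polynomial:}&\rho(x)=x^\beta,&0\le\beta<\tfrac12,&p=1-\beta,&a_N=N^{1/2-\beta},\\[3pt]
\text{logarithmic:}&\rho(x)=x^{1/2}\log^\beta(1/x),&\beta>\tfrac12,&p=\tfrac12,&a_N=\log^\beta N.
\end{array}
\]
In both cases
\begin{equation}\label{e:weight}
\sqrt N\,\rho(h/N)\le a_N\,h^{1-p},\qquad 1\le h\le N/2.
\end{equation}

\noindent\textbf{$\B$-valued functions} For a continuous $f:[0,1]\to\B$ and $0<u\le1/2$, put
\[
\omega_u(f):=\sup_{0<t-s\le u}\frac{\|f(t)-f(s)\|}{\rho(t-s)},\qquad
T_u(f):=\sup_{\substack{0<y\le u\\ y\le x\le1-y}}\frac{\|f(x+y)-2f(x)+f(x-y)\|}{\rho(y)},
\]
and write $T:=T_{1/2}$. The H\"older space $\Cr$ consists of those $f$ with $\omega_u(f)\to0$ as $u\downarrow0$. It is a separable Banach space under the norm $\|f\|_\infty+\omega_{1/2}(f)$; see \citet{RS}.\footnote{KDW write the norm with increments of every length. We stop at $1/2$ because the logarithmic weight vanishes at $1$. This can only make Assumption \ref{ass:1} weaker.} Since $T_u\le2\omega_u$,
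\begin{equation}\label{e:T}
T_u\text{ is a continuous seminorm on }\Cr,\quad\text{and}\quad
\lim_{u\downarrow0}T_u(f)=0\ \text{ for all }f\in\Cr.
\end{equation}

\noindent\textbf{Two standard facts} The proof of the main theorem uses the following properties of random elements of a separable Banach space.
\begin{itemize}
\item \emph{Portmanteau inequality.} If $Z_N\to Z$ in distribution and $U$ is open, then $\liminf_N\PR(Z_N\in U)\ge\PR(Z\in U)$.
\item \emph{Rotation invariance.} Let $W'$ be an independent copy of a centered Gaussian $W$, and let
\[
R_t(f,g):=(f\cos t-g\sin t,\ f\sin t+g\cos t).
\]
Then $R_t(W,W')$ has the law of $(W,W')$, since both are centered Gaussian with the same covariance.
\end{itemize}

\subsection{Statistical methodology}

\textbf{Test statistics} A pair of integers $(n,h)$ with $h\ge1$ has \emph{scale} $h$ and \emph{window} $I(n,h):=\{n-h+1,\dots,n+h\}$. Let $\bN^{all}$ be the set of pairs whose window lies in $\{1,\dots,N\}$. For $\theta>1$, let $\bN^\theta_N$ be the subset with scales of the form $\lfloor\theta^m\rfloor$, $m\in\mathbb N$. Throughout, the index set $\bN_N$ is one of these two, and we put $\theta:=1$ when it is $\bN^{all}$. The scan statistic is
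\[
\gamma(n,h):=\frac{\big\|\sum_{i=n-h+1}^{n}X_i-\sum_{i=n+1}^{n+h}X_i\big\|}{\sqrt N\,\rho(h/N)}.
\]
Given a threshold $q>0$, we call $(n,h)$ \emph{significant} if $\gamma(n,h)>q$.

\medskip
\noindent\textbf{The detection algorithm} Order the pairs by increasing $h$, and for equal $h$ by increasing $n$. MultiScan starts from $\bN_N$ and repeats the following round as long as a significant pair remains.
\begin{enumerate}
\item Find the first remaining significant pair $(n,h)$.
\item Among the remaining pairs $(n',h)$ with $n-h+1<n'<n+h$, report a pair $(n^*,h)$ that maximizes $\gamma$. (For $h=1$ this range is empty, and we take $n^*=n$.)
\item Delete every pair that precedes $(n^*,h)$ or whose window meets $I(n^*,h)$.
\end{enumerate}
The output $\bC$ is the set of reported pairs. By rule 2 they are significant, and by rule 3 their windows are disjoint.

\subsection{Theoretical analysis}

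\textbf{The noise and the threshold} Let $P_N:[0,1]\to\B$ be the linear interpolation of the values $P_N(n/N)=N^{-1/2}\sum_{i\le n}\varepsilon_i$, $n=0,\dots,N$.

\begin{assumption}\label{ass:1}
$P_N$ converges in distribution in $\Cr$ to a centered Gaussian process $W$.
\end{assumption}

Fix $\alpha\in(0,1)$. From now on the threshold is
\[
q:=\inf\{t:\PR(T(W)\le t)\ge1-\alpha\}.
\]
In the notation of KDW, $T(W)=L^\rho$ and $q=q_{1-\alpha}$. As there, the algorithm requires $q>0$. This excludes only the degenerate case where $T(W)=0$ almost surely.

\medskip
\noindent\textbf{Weak localization} The first guarantee needs no condition on the changes.

\begin{theo}\label{thm:weak}
Under Assumption \ref{ass:1},
\begin{equation}\label{e:weak}
\liminf_{N\to\infty}\PR\big(I(n,h)\cap\{c_1,\dots,c_K\}\ne\emptyset\ \text{ for all }(n,h)\in\bC\big)\ge1-\alpha.
\end{equation}
\end{theo}

\noindent\textbf{Strong localization} The second guarantee uses the signal condition of KDW, which in our notation reads as follows (with $\min\emptyset=\infty$).

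\begin{assumption}\label{ass:2}
The means $\mu^{(k)}$ are bounded uniformly in $k$ and $N$, and $\min_k\delta_k^{p}\Delta_k/a_N\to\infty$.
\end{assumption}

The localization rate of the $k$th change is
\[
r_k:=\Big(\frac{a_N}{\Delta_k}\Big)^{1/p}=
\begin{cases}
\big(N^{1/2-\beta}/\Delta_k\big)^{1/(1-\beta)}&\text{for polynomial weights},\\[2pt]
\log^{2\beta}(N)/\Delta_k^2&\text{for logarithmic weights}.
\end{cases}
\]

\begin{theo}[Main theorem]\label{thm:strong}
Let Assumptions \ref{ass:1} and \ref{ass:2} hold, and fix any $C_0>\theta q^{1/p}$. Then \eqref{e:weak} holds, and with probability tending to one the following is true for all $k=1,\dots,K$ at once. Exactly one pair $(n_k,h_k)\in\bC$ has $c_k$ in its window, this window contains no other change, and
\[
h_k\le C_0\,r_k .
\]
\end{theo}

This is Theorem 2.5 of KDW with the constant made explicit. The constant depends on the noise only through $q$, and hence only through the covariance of $W$.

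\medskip
\noindent\textbf{The level in the absence of changes} Theorem 2.3 of KDW consists of \eqref{e:weak} and the further assertion that, for $K=0$ and either index set, the probability in \eqref{e:weak} converges to $1-\alpha$. That assertion is neither part of the main theorem nor needed for it. It is correct for the full index set, but not in general for the thinned one.

\begin{prop}\label{prop:level}
Let $K=0$.
\begin{itemize}
\item[i)] If Assumption \ref{ass:1} holds and $\bN_N=\bN^{all}$, then $\PR(\bC=\emptyset)\to1-\alpha$.
\item[ii)] If $\B=\mathbb R$, the errors are i.i.d.\ standard normal and $\bN_N=\bN_N^\theta$, then for every $\theta>1$ and each of the weights above, $\limsup_N\PR(\bC=\emptyset)>1-\alpha$.
\end{itemize}
\end{prop}

The original argument treats the rescaled set $\bN_N^\theta/N$ as asymptotically dense, but the ratio of consecutive scales tends to $\theta>1$. \citet{GF} observe a similar lasting effect of geometric grids on extreme value limits. Part ii) does not concern the simulations of KDW, where the threshold is calibrated on the index set that is scanned.

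\appendix
\section{Proofs}

\subsection{Proof of Theorem \ref{thm:weak}}\label{sec:weak}

\textbf{Preliminary bounds} Let $\bar\gamma(n,h)$ be the scan statistic with each $X_i$ replaced by its mean. It vanishes unless $I(n,h)$ contains a change. The errors enter the numerator of $\gamma(n,h)$ as $-\sqrt N$ times the second difference of $P_N$ at $(x,y)=(n/N,h/N)$. Hence, by the triangle inequality,
\begin{equation}\label{e:noise}
|\gamma(n,h)-\bar\gamma(n,h)|\le T_u(P_N)\qquad\text{whenever }h\le uN.
\end{equation}
The set $\{T_u<\eta\}$ is open by \eqref{e:T}, so the portmanteau inequality gives
\begin{equation}\label{e:port}
\liminf_{N\to\infty}\PR\big(T_u(P_N)<\eta\big)\ge\PR\big(T_u(W)<\eta\big),\qquad \eta>0,\quad 0<u\le\tfrac12 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
If $T(P_N)<q$, then by \eqref{e:noise} every significant pair has $\bar\gamma>0$, so its window contains a change. By \eqref{e:port}, the left side of \eqref{e:weak} is therefore at least $\PR(T(W)<q)$. This equals $1-\alpha$, because by the next lemma $T(W)$ has no atom at its quantile $q$.
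\end{proof}

\begin{lem}\label{lem:atom}
Let $W$ be a centered Gaussian element of a separable Banach space, $T$ a continuous seminorm and $q>0$. Then $\PR(T(W)=q)=0$.
\end{lem}

\begin{proof}
Let $W'$ be an independent copy of $W$, and consider the closed set
\[
A:=\{(f,g):\ T(f)=q,\ T(f-g)\le q\}.
\]
For $(f,g)\in A$ and $0<t\le\pi/4$,
\[
T(f\cos t-g\sin t)\le(\cos t-\sin t)\,T(f)+\sin t\;T(f-g)\le q\cos t<q,
\]
so $R_t(f,g)\notin A$. Since $R_t=R_{t-s}R_s$, the infinitely many events $\{R_t(W,W')\in A\}$, $0\le t\le\pi/4$, are pairwise disjoint. By rotation invariance they have the same probability. Hence $\PR((W,W')\in A)=0$.

By separability, the sphere $\{T=q\}$ is covered by countably many sets of the form $D=\{f:T(f)=q,\ T(f-f_0)\le q/2\}$. Each has $D\times D\subset A$, and so $\PR(W\in D)^2=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:strong}}\label{sec:strong}

Property \eqref{e:weak} has just been proved, and we turn to the remaining assertion.

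\medskip
\noindent\textbf{Step I} \emph{The window of any significant pair $(m,H)\in\bN_N$ meets a reported window of scale at most $H$.}

The pair $(m,H)$ is deleted in some round, since no significant pair is left at the end. Let that round start from $(n,h)$ and report $(n^*,h)$. By rule 1, $(m,H)$ does not precede $(n,h)$, so $h\le H$. By rule 3, either $I(m,H)$ meets $I(n^*,h)$, or $(m,H)$ precedes $(n^*,h)$. In the latter case $H=h$ and $n\le m<n^*<n+h$, so both windows contain $n^*$.

\medskip
\noindent\textbf{Step II} \emph{If the noise is small on small scales, each change is the center of a short significant window.}

Choose $\eta\in(0,q]$ with $\theta(q+\eta)^{1/p}<C_0$, and fix $u\in(0,1/3]$. For any $t>0$ there is a scale of the permitted form in $[t,\theta\lceil t\rceil]$, namely $\lceil t\rceil$ for $\bN^{all}$ and the first $\lfloor\theta^m\rfloor\ge\lceil t\rceil$ for $\bN_N^\theta$. Assumption \ref{ass:2} gives $\min_kr_k\to\infty$ and $\min_k\delta_k/r_k\to\infty$. For all large $N$ we can thus pick scales $H_1,\dots,H_K$ of the permitted form with
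\[
(q+\eta)^{1/p}\,r_k\le H_k\le C_0\,r_k\le u\,\delta_k .
\]
As $H_k\le\delta_k$, the pair $(c_k,H_k)$ belongs to $\bN_N$, and the two halves of its window have means $\mu^{(k)}$ and $\mu^{(k+1)}$. By \eqref{e:weight},
\[
\bar\gamma(c_k,H_k)=\frac{H_k\Delta_k}{\sqrt N\,\rho(H_k/N)}\ge\Big(\frac{H_k}{r_k}\Big)^{p}\ge q+\eta .
\]
Since $H_k\le uN$, the bound \eqref{e:noise} shows that all pairs $(c_k,H_k)$ are significant on the event $\{T_u(P_N)<\eta\}$.

\medskip
\noindent\textbf{Step III} \emph{On the same event, the conclusion of the theorem holds.}

Fix $k$. By Steps I and II, some reported window $I(n_k,h_k)$ with $h_k\le H_k\le C_0r_k$ meets $I(c_k,H_k)$. Its points are at distance less than $3H_k\le\delta_k$ from $c_k$, so it contains no change other than $c_k$. It does contain a change, because $h_k\le uN$ and \eqref{e:noise} give $\bar\gamma(n_k,h_k)>q-\eta\ge0$. Hence it contains $c_k$. No other reported window does, since they are disjoint.

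By \eqref{e:port}, the probability of the conclusion has lower limit at least $\PR(T_u(W)<\eta)$. The conclusion does not involve $u$, and by \eqref{e:T} this bound tends to one as $u\downarrow0$. \qed

\subsection{Proof of Proposition \ref{prop:level}}

Define $M_N(f)$ like $T(f)$, with the supremum restricted to $(x,y)\in\bN_N/N$. This is a seminorm with $M_N\le T$. As $K=0$, we have $\bC=\emptyset$ if and only if $M_N(P_N)\le q$.

\medskip
\noindent\textbf{Part i)} If $0<y\le x\le1-y$, then $(\lfloor Nx\rfloor,\lfloor Ny\rfloor)\in\bN^{all}$ for large $N$. By continuity of $f$ and $\rho$, it follows that $M_N(f)\to T(f)$ for each $f\in\Cr$. Since $|M_N(f_N)-M_N(f)|\le T(f_N-f)$, we even have $M_N(f_N)\to T(f)$ whenever $f_N\to f$. Under this condition, the extended continuous mapping theorem \citep[Theorem 1.11.1]{VW} turns $P_N\to W$ into $M_N(P_N)\to T(W)$, both in distribution. The claim follows from Lemma \ref{lem:atom}.

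\medskip
\noindent\textbf{Part ii)} For these errors Assumption \ref{ass:1} holds with a standard Brownian motion $W$, for each of our weights \citep{RS}. Fix $u$ with $1/(2\theta)<u<1/2$. For $N=2\lfloor\theta^{m+1}\rfloor-1$, all scales in $\bN^\theta_N$ are at most $\theta^m$, which is below $uN$ for large $m$. Along this subsequence we thus eventually have $M_N\le T_u$. By \eqref{e:port},
\[
\limsup_{N\to\infty}\PR(\bC=\emptyset)\ge\PR\big(T_u(W)<q\big)\ge1-\alpha+\PR(W\in U),
\]
where $U:=\{f\in\Cr:T_u(f)<q<T(f)\}$ is open. It remains to show that $\PR(W\in U)>0$.

The function $g(x)=x^2$ has second differences $2y^2$, and $y^2/\rho(y)$ is strictly increasing on $(0,1/2]$. Hence $T_u(g)<T(g)$, and $\lambda g\in U$ for some $\lambda>0$. By separability, for every radius some ball of that radius has positive probability under the law of $W$. So does every ball around $0$, because $W$ is distributed as $(W-W')/\sqrt2$. Finally, the Cameron--Martin theorem says that Wiener measure is equivalent to its translate by any absolutely continuous function that vanishes at $0$ and has a square integrable derivative. Every ball around $\lambda g$ therefore has positive probability, and so has $U$. \qed

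\end{document}
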